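\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Exa}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LtR}{L^2(\RR)}
\newcommand{\bd}{\mathbf}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{frontmatter}
\title{A painless proof of the structure theorem for nonstationary Gabor frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Holighaus' theorem on the inverse frame operator and the canonical dual of a nonstationary Gabor frame in which only neighboring windows overlap. After the real line is cut into intervals and each interval is suitably translated, the frame becomes a painless system of vector-valued functions. Its frame operator is then a tridiagonal matrix of functions, and the Walnut-like representation, the supports and the phase factors can all be read from the inverse matrix. The only tools are Parseval's identity and the Neumann series. One numerical threshold in the original statement is too small. We give a counterexample to it and prove the sharp value.
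\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

This note concerns the canonical duals of time-frequency frames whose windows are compactly supported and may change over time.

Given windows $g_n\in\LtR$ and frequency steps $b_n>0$, the \emph{nonstationary Gabor} (NSG) \emph{system} $\mathcal{G}(\bd{g},\bd{b})$ consists of the functions
\begin{equation*}
 g_{m,n}(t)=g_n(t)e^{2\pi i mb_nt},\qquad m,n\in\ZZ.
\end{equation*}
The choice $g_n(t)=g(t-na)$, $b_n=b$ gives the regular Gabor system $\mathcal{G}(g,a,b)$. If each $g_n$ lives on an interval of length $b_n^{-1}$, Parseval's identity shows that the frame operator is a multiplication operator. This is the \emph{painless case} of Daubechies, Grossmann and Meyer~\cite{dgm}, carried over to NSG systems in~\cite{bdjhv}.

For longer windows, most of the literature treats regular systems. Christensen, Kim and Kim~\cite{ckk} construct compactly supported dual windows for windows on $[-1,1]$, and Lemvig and Nielsen~\cite{ln} parametrize such duals. Atindehou, Kouagou and Okoudjou~\cite{ako} solve the duality conditions for generalized B-splines by means of tridiagonal matrices. D\'iaz Mart\'in, Lammers, Miller and Powell~\cite{dlmp} discuss the support of the canonical dual for $a=1$, $b=2/3$.

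In the nonstationary setting, D\"orfler and Matusiak~\cite{dm} established the Walnut representation, which writes the frame operator as a sum of weighted translations. Holighaus~\cite[Theorem 3]{ho} proved that the inverse has a similar form when only neighboring windows overlap and the $b_n$ are not too large. He deduced that the canonical dual elements are compactly supported and arise from one function for each $n$ by modulations and piecewise constant phase factors. His proof, the only one we know, inserts the Walnut representation into the Neumann series. It follows the translations and supports through the powers by induction, using a six-part lemma on intersections of intervals. A second lemma bounds the weights, so that the resulting series can be rearranged.

Our observation is that these systems are painless in other coordinates. Cut $\RR$ at the left endpoints of the supports, so that each window falls into two pieces, and move the $(n+1)$st interval back by $b_n^{-1}$ relative to the $n$th. The exponentials attached to $g_n$ are unchanged by this shift, while both pieces of $g_n$ now lie over one interval of length $b_n^{-1}$. The frame operator thus becomes a tridiagonal matrix of functions, and there are no translations left to follow. We keep the Neumann series from~\cite{ho}, but the Walnut representation, the two lemmas and the induction are no longer needed.

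The ingredients have well-known antecedents. For regular systems, our matrix is a submatrix of the dual Gramian of Ron and Shen~\cite{rs}. Bounding the inverse of a band matrix by polynomial approximation is the method of Demko, Moss and Smith~\cite{dms}. What we add is the change of coordinates, which works although the exponentials have no common period.

Section~\ref{sec:prelims} fixes notation and Section~\ref{sec:matrix} inverts tridiagonal matrices of functions. We state the theorem for regular systems in Section~\ref{sec:regular} and in general in Section~\ref{sec:nsg}, where we also correct a threshold in part (iv) of the original. The proof is in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} sums up.

\section{Preliminaries}\label{sec:prelims}

We write $\bd{T}_xf(t)=f(t-x)$ and $\bd{M}_\xi f(t)=e^{2\pi i\xi t}f(t)$. The norm of $\LtR$ is $\|\cdot\|$, the indicator function of $M$ is $\chi_M$, and $\NN=\{1,2,\dots\}$. Relations between functions hold almost everywhere; thus $\supp(f)\subseteq M$ means that $f=0$ a.e.\ outside $M$. An interval $[x,y]$ with $x>y$ is empty. We identify a multiplication operator on $\LtR$ with its multiplier $w$, and recall that its operator norm is $\|w\|_\infty$.

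The system $\mathcal{G}(\bd{g},\bd{b})$ is a \emph{frame} with bounds $0<A\leq B<\infty$ if
\begin{equation*}
 A\|f\|^2\leq\sum_{m,n\in\ZZ}|\langle f,g_{m,n}\rangle|^2\leq B\|f\|^2,\qquad f\in\LtR.
\end{equation*}
Its \emph{frame operator} $\bd{S}f=\sum_{m,n}\langle f,g_{m,n}\rangle g_{m,n}$ then satisfies $A\bd{I}\leq\bd{S}\leq B\bd{I}$, and the \emph{canonical dual frame} consists of the functions $\widetilde{g_{m,n}}=\bd{S}^{-1}g_{m,n}$. The inverse is given by the Neumann series~\cite{ds}
\begin{equation}\label{eq:neumann}
 \bd{S}^{-1}=\frac{2}{A+B}\sum_{j=0}^\infty\bd{N}^j,\qquad \bd{N}=\bd{I}-\frac{2}{A+B}\bd{S},
\end{equation}
where $\|\bd{N}\|_{op}\leq q:=(B-A)/(B+A)<1$.

\section{Matrix and Walnut-like representations}\label{sec:matrix}

Following~\cite{ho}, we call an unconditionally convergent expansion $\bd{W}f=\sum_\lambda\omega_\lambda\bd{T}_{a_\lambda}f$ with weights $\omega_\lambda\in L^\infty(\RR)$ a \emph{Walnut-like representation} of the operator $\bd{W}$. We obtain such expansions from matrices.

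Let $(J_r)_{r\in\ZZ}$ be a partition of $\RR$ into intervals, let $s_r\in\RR$, and set
\begin{equation*}
 \bd{U}_rf=\bd{T}_{-s_r}(\chi_{J_r}f).
\end{equation*}
The \emph{entries} of a bounded operator $\bd{W}$ on $\LtR$ are the operators $\bd{W}_{r,l}=\bd{U}_r\bd{W}\bd{U}_l^*$. Their norms are at most $\|\bd{W}\|_{op}$. Since $\bd{U}_r^*\bd{U}_r=\chi_{J_r}$, we have
\begin{equation}\label{eq:matrix}
 \sum_r\|\bd{U}_rf\|^2=\|f\|^2,\qquad \bd{U}_r\bd{W}f=\sum_l\bd{W}_{r,l}\bd{U}_lf,
\end{equation}
and composition of operators corresponds to matrix multiplication. The matrix of $\bd{I}$ is diagonal, with entries $\chi_{J_r-s_r}$.

\begin{Pro}\label{pro:inverse}
Let $A\bd{I}\leq\bd{S}\leq B\bd{I}$ with $A>0$. Suppose that all entries of $\bd{S}$ are multiplication operators, that $\bd{S}_{r,l}=0$ for $|r-l|>1$, and that $\bd{S}_{r,r+1}$ and $\bd{S}_{r+1,r}$ vanish outside an interval $E_r$. Put $E_{r,r}=\RR$ and
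\begin{equation*}
 E_{r,l}=E_{l,r}=E_r\cap E_{r+1}\cap\dots\cap E_{l-1}\qquad\text{for } r<l.
\end{equation*}
Then the entries of $\bd{S}^{-1}$ are multiplications by functions $w_{r,l}$ with
\begin{equation}\label{eq:bound}
 |w_{r,l}|\leq A^{-1}q^{|r-l|}\chi_{E_{r,l}}.
\end{equation}
Moreover, $\supp(\bd{T}_{s_r}w_{r,l})\subseteq J_r$, and for every $f\in\LtR$
\begin{equation}\label{eq:expansion}
 \bd{S}^{-1}f=\sum_{r,l\in\ZZ}(\bd{T}_{s_r}w_{r,l})\,\bd{T}_{s_r-s_l}f,
\end{equation}
with unconditional convergence in $\LtR$.
\end{Pro}

\begin{proof}
The assumptions on the entries pass from $\bd{S}$ to $\bd{N}$. For $j\geq1$,
\begin{equation*}
 (\bd{N}^j)_{r,l}=\sum\bd{N}_{r_0,r_1}\bd{N}_{r_1,r_2}\cdots\bd{N}_{r_{j-1},r_j},
\end{equation*}
a finite sum over the walks $r=r_0,r_1,\dots,r_j=l$ in $\ZZ$ with steps $0,\pm1$. Each walk crosses every edge $\{\nu,\nu+1\}$ between $r$ and $l$. Hence $(\bd{N}^j)_{r,l}$ is a function that vanishes outside $E_{r,l}$, and it is zero if $j<|r-l|$. It is bounded by $\|\bd{N}^j\|_{op}\leq q^j$. The same is true for $j=0$. Summing~\eqref{eq:neumann} gives~\eqref{eq:bound}, because $1-q=2A/(A+B)$.

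By the definition of an entry, $w_{r,l}$ also vanishes outside $(J_r-s_r)\cap(J_l-s_l)$. The general term of~\eqref{eq:expansion} is therefore
\begin{equation*}
 f_{r,l}:=\bd{U}_r^*(w_{r,l}\bd{U}_lf)=\chi_{J_r}\bd{S}^{-1}(\chi_{J_l}f),
\end{equation*}
and summing first over $l$, then over $r$, gives $\bd{S}^{-1}f$. For fixed $k$ the functions $f_{r,r+k}$ live on disjoint sets, so by~\eqref{eq:matrix} and~\eqref{eq:bound}
\begin{equation*}
 \Big\|\sum_{r,l}|f_{r,l}|\Big\|\leq\sum_{k\in\ZZ}\Big(\sum_r\|f_{r,r+k}\|^2\Big)^{1/2}\leq\frac{\|f\|}{A}\sum_{k\in\ZZ}q^{|k|}<\infty.
\end{equation*}
By dominated convergence, the series converges in $\LtR$ to the same sum in any order.
\end{proof}

\section{The regular case}\label{sec:regular}

We first state the result for regular systems, where the intervals involved are easiest to see. Let $\supp(g)\subseteq[c,d]$ and $\frac{d-c}{2}\leq a<b^{-1}<d-c$. With $\epsilon=b^{-1}-a$, put
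\begin{equation*}
 I^-_{n,k}=[c,\,d-a-k\epsilon]+na,\qquad I^+_{n,k}=[c+a+k\epsilon,\,d]+na
\end{equation*}
for $n\in\ZZ$, $k\in\NN$. These intervals are nonempty exactly when $k\leq K:=\lfloor(d-c-a)/\epsilon\rfloor$. The following special case of Theorem~\ref{thm:main} corresponds to \cite[Theorem 2]{ho}.

\begin{Thm}\label{thm:regular}
If $\mathcal{G}(g,a,b)$ is a frame with $g,a,b$ as above, then
\begin{enumerate}
\item[(i)] $\bd{S}^{-1}=\sum_{|k|\leq K}\omega_k\bd{T}_{-kb^{-1}}$, where the weights are bounded and $\supp(\omega_{\pm k})\subseteq\bigcup_nI^\mp_{n,k}$ for $1\leq k\leq K$;
\item[(ii)] $\supp(\bd{S}^{-1}g)\subseteq[c,d]\cup\bigcup_{k=1}^K\big(I^-_{-k,k}\cup I^+_{k,k}\big)$.
\end{enumerate}
\end{Thm}

\begin{Exa}\label{ex:step}
Let $g=\chi_{[0,1[}+\frac12\chi_{[1,2]}$, $a=1$ and $b^{-1}=1+\epsilon$ with $0<\epsilon<1$. By Parseval's identity, each of the two indicator functions generates a Gabor frame with both bounds equal to $b^{-1}$. The triangle inequality in $\ell^2(\ZZ^2)$ shows that $\mathcal{G}(g,1,b)$ is a frame with bounds $1/(4b)$ and $9/(4b)$. Here $I^-_{n,k}=[n,\,n+1-k\epsilon]$.
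\end{Exa}

\section{Nonstationary Gabor frames}\label{sec:nsg}

For windows with $\supp(g_n)\subseteq I_{n,0}:=[c_n,d_n]$, we use the notation of~\cite{ho}. For $n\in\ZZ$ and $k\in\NN$, let
\begin{align*}
 B^+_{n,k}&=\sum_{j=0}^{k-1}b_{n+j}^{-1}, & I^-_{n,k}&=[c_n,\ d_{n+k-1}-B^+_{n,k}],\\
 B^-_{n,k}&=\sum_{j=0}^{k-1}b_{n-j}^{-1}, & I^+_{n,k}&=[c_{n-k+1}+B^-_{n,k},\ d_n].
\end{align*}

\begin{Thm}[Holighaus]\label{thm:main}
Let $\mathcal{G}(\bd{g},\bd{b})$ be a frame with bounds $A,B$, where $g_n\in\LtR$ and $\supp(g_n)\subseteq[c_n,d_n]$. Suppose that for some $\epsilon>0$ and all $n\in\ZZ$ we have $d_{n-1}\leq c_{n+1}$ and
\begin{equation}\label{eq:hyp}
 \max\Big\{\frac{d_n-c_n}{2},\ c_{n+1}-c_n,\ d_n-d_{n-1}\Big\}+\epsilon\ \leq\ b_n^{-1}\ <\ d_n-c_n.
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(i)] For every $f\in\LtR$,
\begin{equation*}
 \bd{S}^{-1}f=\omega_0f+\sum_{n\in\ZZ,\,k\in\NN}\omega_{n,k}\bd{T}_{-B^+_{n,k}}f+\sum_{n\in\ZZ,\,k\in\NN}\omega_{n,-k}\bd{T}_{B^-_{n,k}}f,
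\end{equation*}
with unconditional convergence in $\LtR$. The weights are independent of $f$ and satisfy $\supp(\omega_{n,\pm k})\subseteq I^\mp_{n,k}$, $|\omega_{n,\pm k}|\leq q^k/A$ and $|\omega_0|\leq1/A$.
\item[(ii)] For all $m,n\in\ZZ$,
\begin{equation*}
 \supp(\widetilde{g_{m,n}})\subseteq I_{n,0}\cup\bigcup_{k\in\NN}\big(I^-_{n-k,k}\cup I^+_{n+k,k}\big).
\end{equation*}
These intervals are disjoint, and only finitely many are nonempty.
\item[(iii)] For all $m,n\in\ZZ$,
\begin{align*}
 \widetilde{g_{m,n}}=\Big(\chi_{I_{n,0}}&+\sum_{k\in\NN}e^{2\pi imb_nB^+_{n-k,k}}\chi_{I^-_{n-k,k}}\\
 &+\sum_{k\in\NN}e^{-2\pi imb_nB^-_{n+k,k}}\chi_{I^+_{n+k,k}}\Big)\,\bd{M}_{mb_n}\widetilde{g_{0,n}}.
\end{align*}
\item[(iv)] $I^\pm_{n,k}=\emptyset$ whenever $k>1+(d_n-c_n-b_n^{-1})/\epsilon$. In particular, if $d_n-c_n-b_n^{-1}\leq C$ for all $n$, then $I^\pm_{n,k}=\emptyset$ for all $n$ and all $k>1+C/\epsilon$.
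\end{enumerate}
\end{Thm}

For a regular system, the weights $\omega_{n,k}$ with fixed $k$ have disjoint supports, and Theorem~\ref{thm:regular} follows with $\omega_k=\sum_n\omega_{n,k}$. The size estimates in (i) are not part of the statement in~\cite{ho}, but they appear in its proof.

\begin{Rem}\label{rem:threshold}
In \cite[Theorem 3(iv)]{ho}, the uniform threshold is given as $k\geq C/\epsilon$, and in that form the assertion is false. Example~\ref{ex:step} satisfies all hypotheses with $[c_n,d_n]=[n,n+2]$ and $C=1-\epsilon$. For $\epsilon=1/2$ we have $C/\epsilon=1$, yet $I^-_{n,1}=[n,n+\frac12]$. For any $0<\epsilon<1$, the interval $I^-_{n,k}$ in that example is empty exactly when $k>1/\epsilon=1+C/\epsilon$. The threshold in (iv) is therefore sharp. It also agrees with the value of $K$ given in~\cite{ho} for regular systems.
\end{Rem}

\section{Proof and discussion of Theorem~\ref{thm:main}}\label{sec:proof}

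We begin by choosing the coordinates. The hypotheses give
\begin{equation}\label{eq:order}
 d_n-b_n^{-1}<d_{n-1}\leq c_{n+1},\qquad c_{n+1}+\epsilon\leq c_n+b_n^{-1}<d_n\leq c_{n+2}.
\end{equation}
In particular, $(c_n)$ increases by more than $\epsilon$ at each step. We may thus use Section~\ref{sec:matrix} with
\begin{equation*}
 J_n=[c_n,c_{n+1}[\,,\qquad s_0=0,\qquad s_{n+1}-s_n=b_n^{-1}\quad(n\in\ZZ).
\end{equation*}
Put $E_n=[\alpha_n,\beta_n]$, where $\alpha_n=c_n-s_n$ and $\beta_n=d_n-s_{n+1}$. By~\eqref{eq:hyp},
\begin{equation}\label{eq:drift}
 \alpha_{n+1}\leq\alpha_n-\epsilon,\qquad\beta_{n+1}\leq\beta_n-\epsilon,
\end{equation}
so that $E_{r,l}=[\alpha_r,\beta_{l-1}]$ for $r<l$. The quantities in the theorem become
\begin{equation}\label{eq:dictionary}
\begin{aligned}
 B^+_{n,k}&=s_{n+k}-s_n, &\qquad I^-_{n,k}&=E_{n,n+k}+s_n,\\
 B^-_{n,k}&=s_{n+1}-s_{n+1-k}, & I^+_{n,k}&=E_{n+1,n+1-k}+s_{n+1}.
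\end{aligned}
\end{equation}

The next lemma says that the system is painless in these coordinates. Formula~\eqref{eq:painless} is the matrix form of the familiar multiplier $\sum_nb_n^{-1}|g_n|^2$.

\begin{Lem}\label{lem:painless}
Let $e_{m,n}(x)=e^{2\pi imb_n(x+s_n)}$. Then $\bd{U}_rg_n=0$ unless $r\in\{n,n+1\}$, and for all $m,n,r,l\in\ZZ$
\begin{gather}
 \bd{U}_rg_{m,n}=e_{m,n}\bd{U}_rg_n,\label{eq:modulation}\\
 \bd{S}_{r,l}=\sum_{n\in\ZZ}b_n^{-1}\,(\bd{U}_rg_n)\,\overline{\bd{U}_lg_n}.\label{eq:painless}
\end{gather}
Moreover, $\bd{S}$ satisfies the assumptions of Proposition~\ref{pro:inverse} with the intervals $E_n$ above.
\end{Lem}

\begin{proof}
By~\eqref{eq:order}, $g_n$ lives on $J_n\cup J_{n+1}$. This gives the first claim, and also~\eqref{eq:modulation}, since $b_ns_{n+1}=b_ns_n+1$. The two pieces of $g_n$ satisfy
\begin{align*}
 \supp(\bd{U}_ng_n)&\subseteq[c_n,\,c_{n+1}]-s_n,\\
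 \supp(\bd{U}_{n+1}g_n)&\subseteq[c_{n+1}-b_n^{-1},\,d_n-b_n^{-1}]-s_n.
\end{align*}
By~\eqref{eq:order}, these intervals intersect in $E_n$, and both lie in the interval $Q_n=[c_{n+1}-b_n^{-1},\,c_{n+1}]-s_n$ of length $b_n^{-1}$.

Let $u,v\in\LtR$. Up to normalization, the numbers
\begin{equation*}
 \langle\bd{U}_l^*u,g_{m,n}\rangle=\int_{Q_n}u\,\overline{\bd{U}_lg_n}\;\overline{e_{m,n}}\,dx,\qquad m\in\ZZ,
\end{equation*}
are the Fourier coefficients of $u\,\overline{\bd{U}_lg_n}\in L^1(Q_n)$. They are square summable by the upper frame bound, so this function belongs to $L^2(Q_n)$. Parseval's identity for the orthonormal basis $(b_n^{1/2}e_{m,n})_m$ of $L^2(Q_n)$ yields
\begin{align*}
 \langle\bd{S}_{r,l}u,v\rangle&=\sum_n\sum_m\langle\bd{U}_l^*u,g_{m,n}\rangle\overline{\langle\bd{U}_r^*v,g_{m,n}\rangle}\\
 &=\sum_nb_n^{-1}\int_\RR(\bd{U}_rg_n)\,\overline{\bd{U}_lg_n}\;u\,\overline{v}\,dx.
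\end{align*}
Only indices $n$ with $r,l\in\{n,n+1\}$ contribute, so the sum is finite and~\eqref{eq:painless} follows. If $|r-l|>1$, there is no such index. If $\{r,l\}=\{n,n+1\}$, there is a single term, and it vanishes outside $E_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w_{r,l}$ be the entries of $\bd{S}^{-1}$, as given by Proposition~\ref{pro:inverse}.

(i): For $n\in\ZZ$ and $k\in\NN$, set
\begin{equation*}
 \omega_0=\sum_r\bd{T}_{s_r}w_{r,r},\quad \omega_{n,k}=\bd{T}_{s_n}w_{n,n+k},\quad \omega_{n,-k}=\bd{T}_{s_{n+1}}w_{n+1,n+1-k}.
\end{equation*}
Every entry occurs exactly once, and the terms of $\omega_0$ live on the disjoint sets $J_r$. By~\eqref{eq:dictionary}, assertion (i) restates~\eqref{eq:bound} and~\eqref{eq:expansion}.

(iv): The intervals $I^-_{n,k}$ and $I^+_{n,k}$ are translates of $[\alpha_n,\beta_{n+k-1}]$ and $[\alpha_{n+1-k},\beta_n]$. By~\eqref{eq:drift}, both are empty once $(k-1)\epsilon>\beta_n-\alpha_n=d_n-c_n-b_n^{-1}$.

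(ii) and (iii): By~\eqref{eq:order} and~\eqref{eq:dictionary}, for every $r$ we have
\begin{equation*}
 I^-_{r,k}\subseteq I^-_{r,1}\subseteq[c_r,c_{r+1}[\,,\qquad I^+_{r,k}\subseteq I^+_{r,1}\subseteq\;]c_{r+1},c_{r+2}].
\end{equation*}
Since $I_{n,0}\subseteq[c_n,c_{n+2}]$, the intervals in (ii) are disjoint. By~\eqref{eq:dictionary}, $I^-_{n-k,k}$ and $I^+_{n+k,k}$ are translates of $I^+_{n-1,k}$ and $I^-_{n+1,k}$, so (iv) shows that they are empty for large $k$.

Now~\eqref{eq:matrix} and~\eqref{eq:modulation} give
\begin{equation}\label{eq:dual}
 \bd{U}_r\widetilde{g_{m,n}}=e_{m,n}\big(w_{r,n}\bd{U}_ng_n+w_{r,n+1}\bd{U}_{n+1}g_n\big)=e_{m,n}\bd{U}_r\widetilde{g_{0,n}}.
\end{equation}
Translating back by $s_r$, we find
\begin{equation*}
 \widetilde{g_{m,n}}=e^{2\pi imb_n(s_n-s_r)}\,\bd{M}_{mb_n}\widetilde{g_{0,n}}\qquad\text{on }J_r.
\end{equation*}
The phase factor depends only on $s_n-s_r$ modulo $b_n^{-1}$. We read off this number and the support of~\eqref{eq:dual} from~\eqref{eq:bound} and~\eqref{eq:dictionary}, with $k\in\NN$:
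\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 r&\bd{U}_r\widetilde{g_{m,n}}\text{ vanishes outside}&s_n-s_r\ \text{ mod }b_n^{-1}\\ \hline
 n-k&E_{r,n}=I^-_{n-k,k}-s_r&B^+_{n-k,k}\\
 n,\ n+1&\supp(\bd{U}_rg_n)\cup E_n\subseteq I_{n,0}-s_r&0\\
 n+k+1&E_{r,n+1}=I^+_{n+k,k}-s_r&-B^-_{n+k,k}
\end{array}
\end{equation*}
The rows cover all $r\in\ZZ$. The middle column proves (ii), and the last column then proves (iii).
\end{proof}

\begin{Rem}\label{rem:weaker}
The argument also shows what the hypotheses are needed for. Part (i), the inclusion in (ii) and part (iii) use only that the $J_n$ partition $\RR$, that $c_{n+1}\leq d_n\leq c_{n+2}$, and that $b_n^{-1}\geq\max\{c_{n+1}-c_n,\,d_n-d_{n-1}\}$. Under these conditions, $(\alpha_n)$ and $(\beta_n)$ are still nonincreasing, both pieces of $g_n$ still lie over $Q_n$, and the intervals in (ii) meet at most in endpoints. One may therefore allow $\epsilon=0$, or let some windows be painless. A positive $\epsilon$ serves to make the union in (ii) finite.
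\end{Rem}

\section{Conclusion}\label{sec:conclusion}

The frames of Theorem~\ref{thm:main} become painless vector-valued systems after a piecewise translation of the real line. In these coordinates, the translation constants $B^\pm_{n,k}$ and the phase factors come from differences of the shifts $s_n$. The sets $I^\pm_{n,k}$ are translates of intersections of consecutive intervals $E_n$, and they are eventually empty because these intervals move left by at least $\epsilon$ at each step. The method needs shifts that respect the period of every window. When three or more windows overlap, the requirements imposed by different $b_n$ can conflict, and the argument does not apply as it stands.

\begin{thebibliography}{99}

\bibitem{ako} A.~G.~D. Atindehou, Y.~B. Kouagou, K.~A. Okoudjou, Frame sets for generalized B-splines, arXiv:1804.02450.

\bibitem{bdjhv} P. Balazs, M. D\"orfler, F. Jaillet, N. Holighaus, G. Velasco, Theory, implementation and applications of nonstationary Gabor frames, J. Comput. Appl. Math. 236 (2011) 1481--1496.

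\bibitem{ckk} O. Christensen, H.~O. Kim, R.~Y. Kim, Gabor windows supported on $[-1,1]$ and compactly supported dual windows, Appl. Comput. Harmon. Anal. 28 (2010) 89--103.

\bibitem{dgm} I. Daubechies, A. Grossmann, Y. Meyer, Painless nonorthogonal expansions, J. Math. Phys. 27 (1986) 1271--1283.

\bibitem{dms} S. Demko, W.~F. Moss, P.~W. Smith, Decay rates for inverses of band matrices, Math. Comp. 43 (1984) 491--499.

\bibitem{dlmp} R. D\'iaz Mart\'in, M. Lammers, B. Miller, A.~M. Powell, Gabor duals with minimal L1-norm, arXiv:2607.16915.

\bibitem{dm} M. D\"orfler, E. Matusiak, Nonstationary Gabor frames -- existence and construction, arXiv:1112.5262.

\bibitem{ds} R.~J. Duffin, A.~C. Schaeffer, A class of nonharmonic Fourier series, Trans. Amer. Math. Soc. 72 (1952) 341--366.

\bibitem{ho} N. Holighaus, Structure of nonstationary Gabor frames and their dual systems, arXiv:1306.5037 (2013). Statements and numbering refer to the arXiv text.

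\bibitem{ln} J. Lemvig, K.~H. Nielsen, Gabor windows supported on $[-1,1]$ and construction of compactly supported dual windows with optimal frequency localization, arXiv:1902.04537.

\bibitem{rs} A. Ron, Z. Shen, Weyl--Heisenberg frames and Riesz bases in $L_2(\RR^d)$, Duke Math. J. 89 (1997) 237--282.

\end{thebibliography}

\end{document}
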